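\documentclass[11pt]{article}

\title{\sc Quotients of Fourier algebras, and the sets which lie between Leinert and Helson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{sectsty}
\allsectionsfont{\sc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{fact}{Fact}
\newtheorem*{qustar}{Question}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem*{remstar}{Remark}

\newcommand{\FA}{\operatorname{A}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\dt}[1]{\textsf{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
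\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\lm}{\lambda}

\begin{document}
\maketitle

\begin{abstract}
We determine which Banach sequence lattices are quotient algebras of Fourier algebras. They are exactly those lying between $\ell_2$ and $c_0$, and all of them are restriction algebras $\FA_G(E)$ for a single two-generator group $G$. In particular, $\ell_p$ is a quotient of a Fourier algebra if and only if $2\le p<\infty$. The proof constructs Cayley graphs which contain prescribed dense subgraphs and no much denser ones. We also show that non-amenability alone does not produce such quotients: there is an infinite Kazhdan group with no infinite-dimensional reflexive restriction algebra, and hence no infinite Leinert set.

\bigskip\noindent 2020 MSC: 43A30, 43A46 (primary); 20F65, 46B45 (secondary)
\end{abstract}

\begin{section}{Sequence algebras as quotients of the Fourier algebra}\label{s:main}
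Eymard's Fourier algebra $\FA(G)$ consists of the coefficient functions of the left regular representation $\lm$ of a locally compact group $G$; see \cite{Eym}. Restricting these functions to a closed subset $E$ gives a quotient algebra $\FA_G(E)$. When $G$ is discrete we always have
\[ \ell_2(E)\subseteq \FA_G(E)\subseteq c_0(E), \]
and both extremes occur for infinite sets. We call $E$ a \dt{Helson set} if $\FA_G(E)=c_0(E)$, and a \dt{Leinert set} if $\FA_G(E)=\ell_2(E)$. Lacunary sets of integers are of the first kind. Leinert \cite{Lei} found infinite sets of the second kind in free groups.

Y. Choi and E. Samei \cite{CS} used Leinert's sets to construct bounded representations of $\FA(G)$ on Hilbert space that fail to be completely bounded, and went on to ask when a restriction algebra is an operator algebra. For SIN groups they proved that a \emph{complete} isomorphism with an operator algebra forces $\FA_G(E)=C_0(E)$. Choi \cite{Choi} later realized $C(\Omega)$ in this way for every compact space $\Omega$. For isomorphisms of Banach algebras there are many more candidates: each $\ell_p$, with pointwise product, is isomorphic to an operator algebra \cite{Davie,Var}. This suggests the following problem.

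\begin{qustar}
Is $\ell_p$ a quotient of a Fourier algebra for some $p\neq2$? More generally, which algebras can appear between the two extremes above?
\end{qustar}

We give a complete answer for algebras in which the minimal idempotents form an unconditional basis. By a \dt{sequence lattice} we mean a Banach space $X$ of complex sequences, containing $c_{00}$ as a dense subspace, such that $h\in X$ and $\abs f\le\abs h$ imply $f\in X$ and $\norm f_X\le\norm h_X$.

\begin{thm}\label{t:main}
There is a discrete group $G$, generated by two elements, such that the following are equivalent for every sequence lattice $X$.
\begin{itemize}
\item[{\rm(i)}] With pointwise product, $X$ is isomorphic as a Banach algebra to a quotient of the Fourier algebra of some locally compact group.
\item[{\rm(ii)}] $\ell_2\subseteq X\subseteq c_0$.
\item[{\rm(iii)}] There is a set $E=\{x_1,x_2,\dots\}\subset G$ such that $f\mapsto (f(x_j))_{j\ge1}$ is an isomorphism of $\FA_G(E)$ onto $X$.
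\end{itemize}
If $\norm\cdot_\infty\le\norm\cdot_X\le\norm\cdot_2$, then in {\rm(iii)} we can arrange that
\[ \tfrac1{108}\norm f_X\le\norm f_{\FA_G(E)}\le3\norm f_X . \]
\end{thm}

\begin{cor}\label{c:lp}
Let $1\le p<\infty$. Then $\ell_p$ is isomorphic to a quotient algebra of a Fourier algebra if and only if $p\ge2$.
\end{cor}

\begin{remstar}
The study of lacunary sets in non-commutative groups goes back to Picardello \cite{Pic} and Leinert; see also \cite{Pis}. If the group is amenable, then its Fourier algebra has a bounded approximate identity, so $c_0$ is the only sequence lattice that can occur. Direct and free products of the classical examples give various mixtures of $\ell_2$ and $c_0$. We know of no earlier example giving $\ell_p$ with $2<p<\infty$. Such a set cannot contain any infinite Leinert set or any infinite Helson set.
\end{remstar}

Theorem~\ref{t:main} will be deduced from a statement about finitely many generators. Put $D_j=\{0,4^{-j},2\cdot4^{-j},\dots,1\}$. A \dt{weight system} of length $n\geq0$ is a subset $\cW\subseteq D_1\times\dots\times D_n$ that contains $0$. We write $w'$ for the vector $w$ with its last coordinate deleted, and $\cW'=\{w':w\in\cW\}$. A vector $a\in[0,1]^n$ is \dt{admissible} for $\cW$ if $\norm a_2\le1$ and $\sum_ja_jw_j\le1$ for all $w\in\cW$.

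\begin{prop}\label{p:finite}
To each weight system $\cW$ of length $n$ one can assign a group $G_\cW$, with generators $s_1,\dots,s_n$, so that the following hold.
\begin{itemize}
\item[{\rm(a)}] If $n\geq1$, then $s_1,\dots,s_{n-1}$ are the given generators of a copy of $G_{\cW'}$.
\item[{\rm(b)}] For each $w\in\cW$ there is a finitely supported, positive definite function $\phi\geq0$ on $G_\cW$ with $\phi(e)=1$ and $\phi(s_j)\ge w_j/2$ for all $j$.
\item[{\rm(c)}] $\norm{\sum_ja_j\lm(s_j)}\le108$ whenever $a$ is admissible for $\cW$.
\end{itemize}
\end{prop}

Condition (b) asks for dense finite subgraphs in the Cayley graph. Their cycles are relations, which then hold at every vertex, and the difficulty is to stop these relations from creating much denser subgraphs. We construct suitable finite graphs in Section~\ref{s:graphs}, and the groups in Section~\ref{s:groups}.

\begin{proof}[Proof of Theorem~\ref{t:main}, assuming Proposition~\ref{p:finite}]
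Whatever $G$ may be, (iii) implies (i). Suppose (i) holds, and let $q:\FA(H)\to X$ be a bounded surjective homomorphism. Characters of $\FA(H)$ are point evaluations, so $q(f)=(f(x_j))_{j\geq1}$ for some distinct $x_j\in H$. Hence $X$ is boundedly contained in $\ell_\infty$, and $X\subseteq c_0$ by density of $c_{00}$. Let $c$ be supported in $\{1,\dots,n\}$. Choose a unit vector $\xi\in L^2(H)$ whose support is so small that $\lm(x_1)\xi,\dots,\lm(x_n)\xi$ are orthonormal. The function $f=\sum_{j}c_j\langle\lm(\cdot)\xi,\lm(x_j)\xi\rangle$ has norm at most $\norm c_2$, and $f(x_j)=c_j$ for $j\le n$. Therefore $\norm c_X\le\norm{q(f)}_X\le\norm q\norm c_2$, which proves (ii).

We now define $G$. Joining each $\cW$ to $\cW'$ turns the set of weight systems into a countable tree. Amalgamate the groups $G_\cW$ over this tree, along the inclusions in (a). The result is a countable group $\Gamma$ containing every $G_\cW$ \cite[\S I.4]{Serre}. Let $\Z^{(\N)}$ be the free abelian group with basis $(e_j)$, and put $H=\Gamma\times\Z^{(\N)}$. By \cite{HNN}, $H$ embeds in a two-generator group $G$. Since restriction $\FA(G)\to\FA(H)$ is a quotient map, it is enough to work in $H$.

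Suppose (ii) holds. Both inclusions are bounded, by the closed graph theorem. After rescaling the norm of $X$ and taking its maximum with $\norm\cdot_\infty$, we may assume that $\norm\cdot_\infty\le\norm\cdot_X\le\norm\cdot_2$. Regard $X^*$ as a space of sequences. Its norm $\norm\cdot_*$ dominates $\norm\cdot_2$. The weight systems
\[ \cW_n=\{w\in D_1\times\dots\times D_n:\norm w_X\le1\} \]
satisfy $\cW_n'=\cW_{n-1}$, so they determine a sequence $s_1,s_2,\dots$ in $\Gamma$. Put $x_j=(s_j,e_j)$.

If $a\in c_{00}$ and $\norm a_*\le1$, then $\abs a$ is admissible for $\cW_n$ when $n$ is large. Using the Fourier transform on $\Z^{(\N)}$ and then (c), we get
\begin{equation}\label{eq:upper}
\Big\Vert\sum_ja_j\lm(x_j)\Big\Vert=\sup_{\abs{z_j}=1}\Big\Vert\sum_ja_jz_j\lm(s_j)\Big\Vert
=\Big\Vert\sum_j\abs{a_j}\lm(s_j)\Big\Vert\le108.
\end{equation}
Finitely supported functions are dense in $\FA(H)$. It follows that $r(f)=(f(x_j))_{j\geq1}$ defines a map $r:\FA(H)\to X$ of norm at most $108$.

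Next, let $a\in X^*$ and $w\in\cW_n$, and take $\phi$ as in (b). Given $z_1,\dots,z_n$ in the open unit disc, a product of Poisson kernels supplies $\psi\in\FA(\Z^{(\N)})$ of norm one, with $\psi(e_j)=z_j$ for $j\le n$ and $\psi(e_j)=0$ for $j>n$. Testing $r^*a$ on the functions $\phi\otimes\psi$ gives
\[ \norm{r^*a}\ge\tfrac12\sum_{j\le n}\abs{a_j}w_j . \]
If $f\ge0$ lies in the unit ball of $X$, then rounding $f_1,\dots,f_n$ down gives an element of $\cW_n$. This decreases $\sum_{j\le n}\abs{a_j}f_j$ by at most $\sum_j4^{-j}\abs{a_j}\le\frac13\norm a_*$. Taking the supremum over $f$ and $n$, we obtain
\begin{equation}\label{eq:lower}
\norm{r^*a}\ge\tfrac13\norm a_*\qquad(a\in X^*).
\end{equation}
Hence $r$ is surjective, and the quotient norm it induces is at most $3\norm\cdot_X$.
\end{proof}
\end{section}

\begin{section}{Graphs with prescribed edge densities}\label{s:graphs}
Let $\cA$ be a set of letters. An \dt{$\cA$-graph} is a directed multigraph whose edges are labelled by $\cA$, in such a way that each vertex has at most one outgoing and at most one incoming edge with any given label. Equivalently, it is a set with one partial bijection for each letter. We identify partial bijections with their $0$--$1$ matrices, and write $[M]=\{1,\dots,M\}$.

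For an $[n]$-graph $B$, a vector $a\in[0,1]^n$, and a finitely supported function $f\ge0$ on the vertices, put
\[ q_B(f)=\sum_{j=1}^na_j\sum_{x\overset j\to y}f(x)f(y). \]
If $\pi:U\to B$ is a label-preserving map of $[n]$-graphs, then the edges above a given edge of $B$ define a partial bijection between two fibres. So by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:push}
q_U(f)\le q_B(F),\qquad\text{where }F(x)=\norm{f\vert_{\pi^{-1}(x)}}_2 .
\end{equation}

We shall use two known results. In both, $g_1,\dots,g_k$ are free generators of a free group and $c_1,\dots,c_k$ are fixed square matrices of the same size.

\begin{fact}[Bordenave--Collins \cite{BC}]
Let $\Pi_1,\dots,\Pi_k$ be independent, uniformly distributed $M\times M$ permutation matrices, and let $J$ be the orthogonal projection onto the constant vectors. As $M\to\infty$, $\norm{\sum_ic_i\otimes(\Pi_i-J)}$ converges in probability to $\norm{\sum_ic_i\otimes\lm(g_i)}$.
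\end{fact}

\begin{fact}[Haagerup--Pisier {\cite[\S1]{HP}}]
If the $c_i$ are self-adjoint, then $\norm{\sum_ic_i\otimes\lm(g_i)}\le2\norm{\sum_ic_i^2}^{1/2}$.
\end{fact}

\begin{lem}\label{l:random}
Let $I$ be a finite set, let $L\geq1$, and let $\theta\in(0,1]$ be rational. For arbitrarily large $M$, there are partial bijections $(\sigma_x)_{x\in I}$ of $[M]$, each defined at $\theta M$ points, such that
\[ \Big\Vert\sum_{x\in I}c_x\otimes(\sigma_x-\theta J)\Big\Vert\le5\Big\Vert\sum_{x\in I}c_x^2\Big\Vert^{1/2} \]
for all self-adjoint $I\times I$ matrices $c_x$, and such that the undirected multigraph formed by the $\sigma_x$ has at most $\sqrt M$ cycles of length at most $L+1$.
\end{lem}

\begin{proof}
For a family $(S_x)$ of $M\times M$ matrices, let $N(S_x)$ be the supremum of $\norm{\sum_xc_x\otimes S_x}$ over the compact set of self-adjoint families with $\sum_xc_x^2\le1$. This is a norm. Applying the two facts to finite nets in that compact set gives $\limsup_M\Ex N(\Pi_x-J)\le2$.

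Take $M$ with $\theta M$ an integer. Let $\sigma_x$ be the restriction of $\Pi_x$ to a uniformly random set of size $\theta M$, all choices being independent. We claim that
\begin{equation}\label{eq:four}
\limsup_M\Ex N(\sigma_x-\theta J)\le4.
\end{equation}
We may suppose $\theta<1$. The conditional expectation of $\Pi_x$, given $\sigma=(\sigma_y)_{y\in I}$, is $\sigma_x+u_xv_x^*$, where $u_x$ and $v_x$ are the normalized indicator vectors of the complements of the range and domain of $\sigma_x$. Let $\zeta$ be the positive constant unit vector, and write
\[ u_x=\sqrt{1-\theta}\,\zeta+\sqrt\theta\,u_x',\qquad v_x=\sqrt{1-\theta}\,\zeta+\sqrt\theta\,v_x' . \]
Then
\[ \sigma_x-\theta J=\Ex[\Pi_x-J\mid\sigma]-\sqrt{\theta(1-\theta)}\,\big(u_x'\zeta^*+\zeta (v_x')^*\big)-\theta\,u_x'(v_x')^* . \]
For $x\ne y$ we have $\langle u_x,u_y\rangle\to1-\theta$ in probability. So the $u_x'$ are asymptotically orthonormal, and likewise the $v_x'$. Consequently each of $N(u_x'\zeta^*)$, $N(\zeta(v_x')^*)$ and $N(u_x'(v_x')^*)$ has expectation at most $1+o(1)$. Jensen's inequality deals with the first term, and \eqref{eq:four} follows.

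Thus $N(\sigma_x-\theta J)\le5$ with probability at least $1/6$, once $M$ is large. There are $O(M^k)$ possible labelled cycles of length $k$, and each is present with probability at most $(M-k)^{-k}$. The expected number of short cycles is therefore bounded, and the lemma follows from Markov's inequality.
\end{proof}

The next lemma adds one label at a time, without disturbing the graph that has already been built. This is what will allow the groups $G_\cW$ to be nested.

\begin{lem}\label{l:graphs}
There are finite $[n]$-graphs $B_w$, for $n\geq0$ and $w\in D_1\times\dots\times D_n$, with the following properties.
\begin{itemize}
\item[{\rm(i)}] If $w=0$, then $B_w$ is a single vertex with no edges.
\item[{\rm(ii)}] For $n\geq1$, the vertex set of $B_w$ is $B_{w'}\times[M_w]$. The edges with labels less than $n$ form $M_w$ disjoint copies of $B_{w'}$. The edges with label $n$ are $(x,i)\to(x,\sigma_xi)$, for certain partial bijections $\sigma_x$ of $[M_w]$.
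\item[{\rm(iii)}] $B_w$ has at least $\frac12w_j\abs{B_w}$ edges with label $j$.
\item[{\rm(iv)}] If $\norm a_2\le1$ and $\sum_ja_jw_j\le1$, then $q_{B_w}(f)\le52\norm f_2^2$ for all $f\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
Write $T_j$ for the partial bijection of $B_w$ with label $j$. For $a\in[0,1]^n$ with $\norm a_2\le1$, put
\[ A_n=\sum_{j\le n}a_j(T_j+T_j^*),\qquad z_n=2\sum_{j\le n}a_jw_j+100\sum_{j\le n}a_j^2+2-2^{-n}. \]
We construct the graphs by induction so that, for all such $a$,
\begin{equation}\label{eq:green}
\norm{A_n}<z_n,\quad\text{and all diagonal entries of $(z_n-A_n)^{-1}$ are at most $1$.}
\end{equation}
This implies (iv), where $z_n\le104$. It holds for $n=0$, since $A_0=0$ and $z_0=1$. If $w_n=0$ we take $M_w=1$ and add no edges. Assume from now on that $w_n>0$.

Apply Lemma~\ref{l:random} with $I=B_{w'}$ and $\theta=w_n$. The integer $L$ will be specified below, and depends only on $n$. Let $e_{xx}$ denote the diagonal matrix units, and put
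\[ T=\sum_xe_{xx}\otimes\sigma_x,\qquad \eta=100a_n^2+2^{-n-1},\qquad R=(z_{n-1}+\eta-A_{n-1})^{-1}. \]
By induction, $0\le R\le\eta^{-1}$ and $R_{xx}\le1$. The matrices $c_x=R^{1/2}e_{xx}R^{1/2}$ satisfy $c_x^2=R_{xx}c_x$, so $\sum_xc_x^2\le R\le\eta^{-1}$. Lemma~\ref{l:random} now gives
\[ a_n\big(T+T^*-2w_n1\otimes J\big)\le10a_n\eta^{-1/2}R^{-1}\otimes1\le R^{-1}\otimes1, \]
and hence
\[ A_{n-1}\otimes1+a_n(T+T^*)\le z_{n-1}+\eta+2a_nw_n=z_n-2^{-n-1}. \]

Remove one edge from each cycle of length at most $L+1$ in the multigraph on $[M]$, and use the remaining edges to define $B_w$. Property (iii) holds if $M$ is large. The norm of a symmetric matrix with non-negative entries is its top eigenvalue, and it does not increase when entries are replaced by zero. So $\norm{A_n}\le z_n-2^{-n-1}$. Since $z_n\le2\sqrt n+102$, we can choose $L$, depending only on $n$, to ensure that
\begin{equation}\label{eq:tail}
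\sum_{k>L}z_n^{-k-1}\norm{A_n}^k\le1-(1+2^{-n})^{-1}.
\end{equation}

It remains to estimate the contribution of closed walks of length at most $L$ to the Neumann series for $(z_n-A_n)^{-1}$. Those based at a given vertex lie in a finite tree of copies of $B_{w'}$, joined by edges with label $n$, and rooted at the copy containing that vertex. Let $A'$ be the restriction of $A_n$ to such a tree. We claim that $z_n-A'$ is positive and invertible, and that on the root copy its inverse has diagonal entries at most $(1+2^{-n})^{-1}$.

We use induction on the depth of the tree. Each vertex meets at most two edges with label $n$. So eliminating the subtrees attached to the root leaves the Schur complement $z_n-A_{n-1}-V$, where $V$ is diagonal and $0\le V\le2a_n^2$. This is at least $S^{-1}+2^{-n}$, where $S=(z_{n-1}-A_{n-1})^{-1}$. Its inverse is therefore at most $S(1+2^{-n}S)^{-1}$. The function $t\mapsto t/(1+2^{-n}t)$ is increasing and concave, and $S_{xx}\le1$, so the claim follows from Jensen's inequality. Together with \eqref{eq:tail}, it proves \eqref{eq:green}.
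\end{proof}
\end{section}

\begin{section}{Fitting graphs into groups}\label{s:groups}
If $Q$ is a group with generators $(s_\alpha)_{\alpha\in\cA}$, we write $\Cay(Q)$ for the $\cA$-graph with edges $g\to gs_\alpha$. The product of two $\cA$-graphs is the $\cA$-graph in which each letter acts on both coordinates at once. Paths may cross edges in either direction, and a path is \dt{reduced} if it never backtracks.

\begin{dfn}
Let $C$ be an $\cA$-graph. A \dt{lift} of $C$ to $Q$ is a connected component of $C\times\Cay(Q)$. We say that $C$ \dt{fits in} $Q$ if every lift is finite and projects injectively to $Q$. We then regard a lift as a subgraph of $\Cay(Q)$ in which each vertex has a \dt{type}, namely the corresponding vertex of $C$.

A \dt{marking} of $Q$ assigns types in $C$ to some of the vertices of $\Cay(Q)$, and lets each of the other vertices select at most one incident edge. An edge is \dt{matched} if both endpoints have types, and $C$ has an edge between those types with the same label and direction. An edge is \dt{good} if it is selected or matched.
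\end{dfn}

Note that each lift is a covering of a component of $C$. In our application, matched edges will be controlled by Lemma~\ref{l:graphs}, and selected edges will behave like the edges of a tree. The following lemma says that we can make $C$ fit in a group while leaving very few other edges.

\begin{lem}\label{l:fit}
Let $C$ be an $\cA$-graph whose components are finite. Suppose, for some $m\geq1$, that each component has at most $m$ vertices and each letter labels at most $m$ edges. Let a group $G$ act compatibly on $\cA$ and on $C$, and let $\varepsilon>0$. Then the free group $K$ on $\cA$ has a quotient $Q$, by a $G$-invariant normal subgroup, with the following properties.
\begin{itemize}
\item[{\rm(i)}] $C$ fits in $Q$.
\item[{\rm(ii)}] For each lift $Z$ of $C$ to $Q$ there is a random marking of $Q$, taking finitely many values, such that the vertices of $Z$ always receive their own types and each edge is good with probability at least $1-\varepsilon$.
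\end{itemize}
\end{lem}

\begin{remstar}
Part (i) is in the spirit of the theorem of Agol, Groves and Manning \cite[Appendix]{Agol}, which makes certain quasiconvex subgroups finite in hyperbolic quotients. We do not use that theorem. Our proof borrows M. Hall's device of completing partial bijections \cite{Hall}, and the idea of mapping into a right-angled Coxeter group, as in the work of Haglund and Wise \cite{HW}.
\end{remstar}

We need two more standard results. A right-angled Coxeter group is presented by a set of involutions, some specified pairs of which commute.

\begin{fact}[Tits; see {\cite[\S3.4]{Davis}}]
In a right-angled Coxeter group, two distinct generators commute only if they are one of the specified pairs. Let $u$ be a word of minimal length and $y$ a generator. Then either $uy$ has minimal length, or $u$ contains an occurrence of $y$ that commutes with all later letters. In the second case, deleting this occurrence gives a word of minimal length for $uy$.
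\end{fact}

\begin{fact}[Frankl \cite{Frankl}]
Let $S_1,\dots,S_r$ and $S'_1,\dots,S'_r$ be sets of size at most $b$, with $S_i\cap S'_i=\emptyset$ for all $i$ and $S_i\cap S'_j\ne\emptyset$ for $i<j$. Then $r\le\binom{2b}b$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{l:fit}]
Choose an integer $R$ with $\big(2\binom{4m}{2m}+1\big)/R\le\varepsilon$, and put $L=2R+4$.

\medskip\noindent{\it Step 1: a locally finite quotient.}
Let $P$ be the quotient of $K$ by the intersection of the kernels of all homomorphisms from $K$ to the symmetric group on $m+L$ points. A finitely generated subgroup of $P$ has only finitely many homomorphisms to this symmetric group, and they separate its points. Hence $P$ is locally finite, and every lift of $C$ to $P$ is finite. We call these lifts \dt{tiles}.

Suppose $(c,p)$ and $(c',p')$ lie in the same tile, and let $u$ be a reduced word of length at most $L$ representing $p^{-1}p'$. Follow $u$ from $c$ in its component of $C$ for as long as possible, and attach a new arc to carry the rest of $u$. This gives an $\cA$-graph with at most $m+L$ vertices. Completing its partial bijections to permutations defines an action of $P$. In this action $p^{-1}p'$ sends $c$ to $c'$, because it is also represented by the label of a path in the tile. So no arc was needed, and $u$ labels a path from $c$ to $c'$ in $C$.

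Taking $u$ to be empty shows that $C$ fits in $P$. The general case shows that
\begin{equation}\label{eq:convex}
\text{a reduced path of length $\le L$ with both ends in a tile lies in that tile.}
\end{equation}
The same argument, starting from an isolated vertex, shows that reduced paths of length at most $L$ in $\Cay(P)$ have distinct vertices. Note also that each edge of $\Cay(P)$ belongs to at most $m$ tiles.

\medskip\noindent{\it Step 2: the group $Q$.}
Let $W$ be the right-angled Coxeter group with one generator $x_d$ for each edge $d$ of $\Cay(P)$, where two generators commute if their edges belong to a common tile. The group $P$ acts on $W$ by translating edges. Define $K\to W\rtimes P$ by $\alpha\mapsto(x_{d(\alpha)},\alpha)$, where $d(\alpha)$ is the edge with label $\alpha$ leaving the identity. Let $Q$ be the image. Everything here is $G$-equivariant, so the kernel is $G$-invariant.

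The projection $v\mapsto\bar v$ from $\Cay(Q)$ to $\Cay(P)$ is a covering. Crossing an edge above $d$ multiplies the $W$-coordinate on the right by $x_d$. A lift of $C$ to $Q$ projects onto a tile, and the generators belonging to this tile generate a finite subgroup of $W$. So the lift is finite. It projects injectively to $Q$ because tiles project injectively to $P$. This proves (i).

\medskip\noindent{\it Step 3: peaks.}
Define the height of a vertex of $\Cay(Q)$ to be the word length of its $W$-coordinate. Adjacent heights differ by exactly one. Call a vertex $u$ a \dt{peak} if at least two edges lead down from it. For each peak $u$ choose two such edges, and let $T(u)$ be the set of tiles that contain the image of at least one of them. Thus $\abs{T(u)}\le2m$. We claim that
\begin{equation}\label{eq:meet}
T(u)\cap T(u')\ne\emptyset\quad\text{whenever $u,u'$ are peaks at distance at most $2R+2$.}
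\end{equation}

Prolong a shortest path from $u$ to $u'$ by one of the chosen edges at each end, so as to get a reduced path. (If $u=u'$, use both chosen edges.) This path has length at most $L$, its first step goes up, and its last step goes down. By Step~1, the generators $x_1,\dots,x_r$ attached to its edges are distinct. Take a minimal word for the initial $W$-coordinate and multiply by $x_1,\dots,x_r$ in turn, using Tits's rule. The letter $x_1$ is appended, and is never deleted. The letter $x_r$ deletes an earlier occurrence of itself, which must come from the initial word and so stands to the left of this $x_1$. Hence $x_1$ and $x_r$ commute. Their edges therefore lie in a common tile, proving \eqref{eq:meet}.

\medskip\noindent{\it Step 4: a random colouring.}
For $v\in Q$ and $0\le k\le R+1$, let $\cH_k(v)$ be the family of all sets of at most $2m$ tiles that meet $T(u)$ for every peak $u$ within distance $k$ of $v$. It is non-empty by \eqref{eq:meet}, and it contains $\emptyset$ exactly when there is no such peak.

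These families decrease with $k$, and at most $\binom{4m}{2m}$ of the inclusions are strict. Indeed, for each $k$ with $\cH_k(v)\ne\cH_{k-1}(v)$, choose $S'_k\in\cH_{k-1}(v)$ and a peak $u_k$ within distance $k$ of $v$ such that $T(u_k)\cap S'_k=\emptyset$. For two such indices $k<l$ we have $T(u_k)\cap S'_l\ne\emptyset$, so Frankl's theorem applies.

For each family $\cH$ that arises in this way and does not contain $\emptyset$, fix a tile $\tau(\cH)$ belonging to an inclusion-minimal member of $\cH$. If $\cH=\cH_k(v)$, minimality forces $\tau(\cH)\in T(u)$ for some peak $u$ within distance $k$ of $v$. So this tile is within distance $k$ of $\bar v$.

Now choose $k$ uniformly at random from $[R]$, and colour the vertices of $\Cay(Q)$ as follows. Vertices within distance $k$ of $Z$ are coloured by the tile onto which $Z$ projects. Any other vertex $v$ is blank if $\emptyset\in\cH_k(v)$, and is coloured $\tau(\cH_k(v))$ otherwise. For adjacent vertices $v$ and $v'$ we have
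\[ \cH_{k+1}(v)\subseteq\cH_k(v')\subseteq\cH_{k-1}(v). \]
Hence $\cH_k(v)=\cH_k(v')$ for all but $2\binom{4m}{2m}$ values of $k$. The condition on distance to $Z$ separates $v$ from $v'$ for at most one value. So with probability at least $1-\varepsilon$, either both vertices are blank or they have the same colour.

\medskip\noindent{\it Step 5: the marking.}
A blank vertex is not a peak. It selects its downward edge, if there is one. Suppose instead that $v$ has colour $\tau$. If $\bar v\in\tau$, give $v$ the type that $\bar v$ has in $\tau$. If not, choose a shortest path from $\bar v$ to $\tau$, and let $v$ select the edge above its first step. The vertices of $Z$ then receive their own types.

An edge between blank vertices is selected by its higher endpoint. Consider an edge whose endpoints both have colour $\tau$, and which neither endpoint selects. Its image, together with the two chosen shortest paths (possibly trivial), forms a reduced path of length at most $2R+1$ with both ends in $\tau$. By \eqref{eq:convex} the image is an edge of $\tau$, so the original edge is matched. This proves (ii).
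\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:finite}]
We construct $G_\cW$ by induction on the length $n$, so that (a) and the following two statements hold.
\begin{itemize}
\item[(d)] $B_w$ fits in $G_\cW$ for each $w\in\cW$.
\item[(e)] If $Y$ is a lift of one of these graphs, $a$ is admissible for $\cW$, and $f\ge0$ is finitely supported on $G_\cW$, then
\[ q_{\Cay(G_\cW)}(f)\le q_Y(f)+52\norm{f1_{G_\cW\setminus Y}}_2^2+\beta_n\norm f_2^2, \]
where $\beta_n=\sum_{j\le n}(a_j^2+2^{-j}a_j)$.
\end{itemize}
Since $0\in\cW$, every single vertex is one of the lifts allowed in (e). For $n=0$ we take the trivial group.

Let $n\geq1$ and write $G=G_{\cW'}$. Take the alphabet $\cA=\{t_g:g\in G\}$, and define an $\cA$-graph $C$ as follows. Its vertices are the triples $(w,Y,i)$, where $w\in\cW$, $Y$ is a lift of $B_{w'}$ to $G$, and $i\in[M_w]$. Whenever $g\in Y$ has type $x$ and $\sigma_xi$ is defined in Lemma~\ref{l:graphs}(ii), there is an edge
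\[ (w,Y,i)\xrightarrow{\ t_g\ }(w,Y,\sigma_xi). \]
The components of $C$ are finite and have at most $\max_wM_w$ vertices. A lift is determined by one of its vertices together with the type of that vertex, so each letter labels at most $\sum_{w\in\cW}\abs{B_w}$ edges. The group $G$ acts on $\cA$ and $C$ by left translation. Let $Q$ be given by Lemma~\ref{l:fit} with $\varepsilon=2^{-n}$, and put
\[ G_\cW=Q\rtimes G,\qquad s_n=t_e. \]
Then (a) holds. For $v\in Q$ and $g\in G$ we have $vg\,s_n=vt_g\,g$. Thus the edges of $\Cay(G_\cW)$ with label $n$ correspond bijectively to the edges of $\Cay(Q)$.

It also follows that every lift of $B_w$ to $G_\cW$ has the form $Z\times Y$. Here $Y$ is a lift of $B_{w'}$ to $G$, and $Z$ is a lift of $C$ to $Q$ whose types have the form $(w,Y,i)$. The set $Z\times Y$ is finite and projects injectively onto $ZY\subseteq G_\cW$, which proves (d).

To prove (e), fix such a lift $ZY$. Note that $a'$ is admissible for $\cW'$. Take the random marking associated with $Z$, and for each $v\in Q$ define $Y_v\subseteq G$ as follows.
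\begin{itemize}
\item If $v$ has a type, $Y_v$ is the second coordinate of that type.
\item If $v$ selects an edge with label $t_g$, then $Y_v=\{g\}$.
\item Otherwise $Y_v=\{e\}$.
\end{itemize}
Let $U$ be the union of the sets $vY_v$ over vertices $v$ that have a type, and let $V$ be the union over the remaining $v$. Make $U$ into an $[n]$-graph, using the edges of the graphs $vY_v$ together with the matched edges with label $n$.

Apply the inductive hypothesis to the function $g\mapsto f(vg)$ and the lift $Y_v$, and sum over $v$. Adding in the edges with label $n$ gives
\begin{equation}\label{eq:split}
q_{\Cay(G_\cW)}(f)\le q_U(f)+52\norm{f1_{G_\cW\setminus(U\cup V)}}_2^2+\beta_{n-1}\norm f_2^2+\Sigma_1+\Sigma_2,
\end{equation}
where $\Sigma_1$ is the contribution of the selected edges, and $\Sigma_2$ is that of the edges which are not good. We estimate $q_U(f)$, $\Sigma_1$ and $\Sigma_2$ in turn.

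If $v$ has type $(w,Y_v,i)$ and $g\in Y_v$ has type $x$, send $vg$ to $(x,i)\in B_w$. This defines a label-preserving map from $U$ to the disjoint union of the graphs $B_w$, $w\in\cW$. The lift $ZY$ is a connected component of $U$, because it already contains every edge that the types of its vertices permit. Applying \eqref{eq:push} and Lemma~\ref{l:graphs}(iv) to the rest of $U$, we find that
\[ q_U(f)\le q_{ZY}(f)+52\norm{f1_{U\setminus ZY}}_2^2 . \]

An edge selected by $v$ joins the single point $y$ of $vY_v$ to some point $y'$. It contributes $a_nf(y)f(y')\le\frac12f(y)^2+\frac12a_n^2f(y')^2$. Each point of $G_\cW$ meets at most two edges with label $n$, so
\[ \Sigma_1\le\tfrac12\norm{f1_V}_2^2+a_n^2\norm f_2^2 . \]
Finally, Lemma~\ref{l:fit}(ii) gives $\Ex\Sigma_2\le2^{-n}a_n\norm f_2^2$. Substituting these three estimates in \eqref{eq:split} and taking expectations proves (e).

It remains to deduce (b) and (c). For each component $B$ of $B_w$, choose a lift $Y_B$, and define
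\[ \phi(g)=\sum_B\frac{\abs B}{\abs{B_w}}\,\frac{\abs{Y_Bg\cap Y_B}}{\abs{Y_B}} . \]
This function is finitely supported and positive definite, with $\phi(e)=1$. Finite coverings preserve the ratio of the number of edges with label $j$ to the number of vertices. Hence $\phi(s_j)\ge w_j/2$ by Lemma~\ref{l:graphs}(iii), which proves (b).

For (c), take $Y$ to be a single vertex in (e). Since $\beta_n\le2$, we get $\langle Sf,f\rangle\le54\norm f_2^2$ for $f\geq0$, where $S=\sum_ja_j\rho(s_j)$ and $\rho$ is the right regular representation. As $S$ has non-negative entries, $\norm S\le\norm{S+S^*}\le108$. The representations $\rho$ and $\lm$ are unitarily equivalent, so the proof is complete.
\end{proof}
\end{section}

\begin{section}{Is non-amenability enough?}\label{s:GS}
For an amenable group, the only sequence lattice that occurs is $c_0$. One might hope that every non-amenable group has at least an infinite Leinert set, so that the construction in \cite{CS} would always apply. Gerasimova, Gruber, Monod and Thom \cite{GGMT} found a non-amenable group with finite Littlewood exponent. This rules out infinite L-sets, which are the operator-valued analogues of Leinert sets \cite{Pis}. Our next result rules out the scalar version as well.

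\begin{thm}\label{t:GS}
There is an infinite discrete group $G$ with property {\rm(T)} in which every infinite subset contains an infinite Helson set. Consequently, every infinite-dimensional restriction algebra of $\FA(G)$ has $c_0$ as a quotient, and $G$ has no infinite Leinert set.
\end{thm}

The group is obtained by Golod's method, in the form used by Ershov and Jaikin-Zapirain \cite{EJ}. Let $F$ be the free pro-$p$ group on $d$ generators, with Zassenhaus filtration $F=F_1\supset F_2\supset\cdots$. These open normal subgroups form a neighbourhood base at the identity, and satisfy $[F_k,F_l]\subseteq F_{k+l}$ and $F_k^p\subseteq F_{pk}$. Put $\deg f=\sup\{k:f\in F_k\}$.

\begin{fact}[Golod--Shafarevich, see \cite{Esurvey}; Ershov \cite{Ershov}]
If $\cR\subset F$ is countable and
\begin{equation}\label{eq:GS}
1-dt+\sum_{r\in\cR}t^{\deg r}<0
\end{equation}
for some $t\in(0,1)$, then the pro-$p$ group with relators $\cR$ is infinite. Moreover, if $p$ is large, there is a finitely generated group $\Gamma$ with property {\rm(T)} whose pro-$p$ completion $\widehat\Gamma$ has a presentation of this kind.
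\end{fact}

\begin{proof}[Proof of Theorem~\ref{t:GS}]
Take $\Gamma$, $\cR$ and $t$ as above. Consider elements $g_1,\dots,g_r\in\Gamma$ and integers $k_1,\dots,k_r$ with $\sum_it^{k_i}<1$, such that the image of $g_i$ in $\widehat\Gamma$ has a preimage $f_i\in F_{k_i}$. Add to $\cR$ the powers $f_i^{p^c}$ and all left-normed commutators of length $c$ in the $f_i$. This increases the sum in \eqref{eq:GS} by at most $\sum_it^{p^ck_i}+(\sum_it^{k_i})^c$, which tends to zero as $c\to\infty$. There are only countably many choices of the $g_i$ and $k_i$, so we can treat them all while preserving \eqref{eq:GS}.

Let $P$ be the resulting pro-$p$ group, and let $G$ and $P_k$ be the images in $P$ of $\Gamma$ and $F_k$. Then $G$ has property (T), and it is infinite because it is dense in $P$. The kernel of $\widehat\Gamma\to P$ is topologically generated by elements coming from $\Gamma$. So every element of $G\cap P_k$ is the image of some element of $\Gamma$ that has a preimage in $F_k$ in the above sense. A nilpotent group generated by finitely many torsion elements is finite, and we conclude that
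\begin{equation}\label{eq:finite}
\langle g_1,\dots,g_r\rangle\text{ is finite whenever $g_i\in G\cap P_{k_i}$ and $\textstyle\sum_it^{k_i}<1$.}
\end{equation}

Let $E\subseteq G$ be infinite, and let $x\in P$ be an accumulation point of $E$. We shall choose integers $k_1<k_2<\cdots$ with $t^{k_j}<2^{-j}$, and points $x_j\in E\cap xP_{k_j}$, so that
\begin{equation}\label{eq:indep}
x^{-1}x_j\notin H_jP_{k_{j+1}},\qquad\text{where }H_j=\overline{\langle x^{-1}x_i:i<j\rangle}.
\end{equation}
This can be done inductively, provided that at each stage $E\setminus xH_j$ accumulates at $x$. Suppose it does not. Then $H_j$ is infinite. Its Frattini subgroup is open in $H_j$, so there is $y\in E$ such that $x^{-1}y$ lies in this subgroup and in $P_{k_j}$. The elements $y^{-1}x_i\in G\cap P_{k_i}$, for $i<j$, then generate $H_j$ topologically. This contradicts \eqref{eq:finite}.

Let $I$ be a finite set of indices, with largest element $l$. By \eqref{eq:finite}, the subgroup $L=\langle x_l^{-1}x_i:i\in I\rangle$ is finite. By \eqref{eq:indep}, the coset $x_lL$ contains $x_j$ if and only if $j\in I$. The indicator function of this coset has norm $1$ in $\FA(G)$. So the indicator functions of finite subsets of $E'=\{x_1,x_2,\dots\}$ all have norm at most $1$ in $\FA_G(E')$, and therefore $\FA_G(E')=c_0(E')$.
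\end{proof}
\end{section}

\begin{section}{Further remarks}
\begin{subsection}{Representations with closed range}
Let $G$ be the group in Theorem~\ref{t:main}, and let $2\le p<\infty$. By \cite{Var}, there is a bounded representation of $\FA(G)$ on Hilbert space whose range is closed and isomorphic to $\ell_p$. The argument of \cite{CS} shows that it is not completely bounded: otherwise it would be bounded for the supremum norm, by \cite[Theorem 20]{BS}, and this would force $\ell_p=c_0$.
\end{subsection}

\begin{subsection}{Basic sequences of group elements}
The estimates \eqref{eq:upper} and \eqref{eq:lower} can also be read as a statement about reduced group ${\rm C}^*$-algebras. A normalized unconditional basic sequence is equivalent to a sequence $(\lm(x_j))$, for distinct elements $x_j$ of some discrete group, if and only if it dominates the unit vector basis of $\ell_2$. In particular, group elements can span $\ell_q$ for every $q\in[1,2]$.
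\end{subsection}

\begin{subsection}{Open questions}
Our estimates rely on positivity, and so they do not describe the restriction algebras that fail to be lattices.

\begin{qu}
Which Banach algebras of sequences are isomorphic to $\FA_G(E)$ for some discrete group $G$? In particular, if $\FA_G(E)$ is isomorphic to a Hilbert space, must $E$ be a Leinert set?
\end{qu}

Nor have we identified the operator space structures on the algebras we construct.

\begin{qu}
For $2\le p<\infty$, which operator space structures on $\ell_p$ arise from restriction algebras?
\end{qu}
\end{subsection}
\end{section}

\begin{thebibliography}{99}

\bibitem{Agol}
{\sc I.~Agol}, {\em The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math., 18 (2013), pp.~1045--1087.

\bibitem{BC}
{\sc C.~Bordenave} and {\sc B.~Collins}, {\em Eigenvalues of random lifts and polynomials of random permutation matrices}, Ann. of Math. (2), 190 (2019), pp.~811--875.

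\bibitem{BS}
{\sc M.~Brannan} and {\sc E.~Samei}, {\em The similarity problem for Fourier algebras and corepresentations of group von Neumann algebras}, J. Funct. Anal., 259 (2010), pp.~2073--2097.

\bibitem{Choi}
{\sc Y.~Choi}, {\em Realization of compact spaces as cb-Helson sets}, arXiv:1504.03597 (2015).

\bibitem{CS}
{\sc Y.~Choi} and {\sc E.~Samei}, {\em Quotients of Fourier algebras, and representations which are not completely bounded}, Proc. Amer. Math. Soc., 141 (2013), pp.~2379--2388.

\bibitem{Davie}
{\sc A.~M. Davie}, {\em Quotient algebras of uniform algebras}, J. London Math. Soc. (2), 7 (1973), pp.~31--40.

\bibitem{Davis}
{\sc M.~W. Davis}, {\em The geometry and topology of Coxeter groups}, Princeton University Press, Princeton, 2008.

\bibitem{Ershov}
{\sc M.~Ershov}, {\em Golod--Shafarevich groups with property (T) and Kac--Moody groups}, Duke Math. J., 145 (2008), pp.~309--339.

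\bibitem{Esurvey}
{\sc M.~Ershov}, {\em Golod--Shafarevich groups: a survey}, Internat. J. Algebra Comput., 22 (2012), 1230001.

\bibitem{EJ}
{\sc M.~Ershov} and {\sc A.~Jaikin-Zapirain}, {\em Groups of positive weighted deficiency and their applications}, J. Reine Angew. Math., 677 (2013), pp.~71--134.

\bibitem{Eym}
{\sc P.~Eymard}, {\em L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France, 92 (1964), pp.~181--236.

\bibitem{Frankl}
{\sc P.~Frankl}, {\em An extremal problem for two families of sets}, European J. Combin., 3 (1982), pp.~125--127.

\bibitem{GGMT}
{\sc M.~Gerasimova}, {\sc D.~Gruber}, {\sc N.~Monod} and {\sc A.~Thom}, {\em Asymptotics of Cheeger constants and unitarisability of groups}, J. Funct. Anal., 278 (2020), 108457.

\bibitem{HP}
{\sc U.~Haagerup} and {\sc G.~Pisier}, {\em Bounded linear operators between $C^*$-algebras}, Duke Math. J., 71 (1993), pp.~889--925.

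\bibitem{HW}
{\sc F.~Haglund} and {\sc D.~T. Wise}, {\em Special cube complexes}, Geom. Funct. Anal., 17 (2008), pp.~1551--1620.

\bibitem{Hall}
{\sc M.~Hall, Jr.}, {\em Coset representations in free groups}, Trans. Amer. Math. Soc., 67 (1949), pp.~421--432.

\bibitem{HNN}
{\sc G.~Higman}, {\sc B.~H. Neumann} and {\sc H.~Neumann}, {\em Embedding theorems for groups}, J. London Math. Soc., 24 (1949), pp.~247--254.

\bibitem{Lei}
{\sc M.~Leinert}, {\em Faltungsoperatoren auf gewissen diskreten Gruppen}, Studia Math., 52 (1974), pp.~149--158.

\bibitem{Pic}
{\sc M.~A. Picardello}, {\em Lacunary sets in discrete noncommutative groups}, Boll. Un. Mat. Ital. (4), 8 (1973), pp.~494--508.

\bibitem{Pis}
{\sc G.~Pisier}, {\em Multipliers and lacunary sets in non-amenable groups}, Amer. J. Math., 117 (1995), pp.~337--376.

\bibitem{Serre}
{\sc J.-P. Serre}, {\em Trees}, Springer-Verlag, Berlin, 1980.

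\bibitem{Var}
{\sc N.~T. Varopoulos}, {\em Some remarks on $Q$-algebras}, Ann. Inst. Fourier (Grenoble), 22 (1972), pp.~1--11.

\end{thebibliography}
\end{document}
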